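\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{observation}{Observation}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\title{Polynomial Kernels for Token Sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Token sliding asks whether $k$ tokens can be moved from one independent set of a graph to another, one edge at a time, without two tokens ever becoming adjacent. We show that it has a kernel of size polynomial in $k$ on planar graphs, and more generally on every class that excludes some $K_{3,t}$ as a minor or some $K_{2,p}$ as a subgraph. In contrast, unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, it has no polynomial kernel on graphs of degeneracy six.
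\end{abstract}

\section{Introduction}

Place $k$ identical tokens on an independent set of a graph, and let one token at a time slide along an edge, provided that the occupied vertices stay independent. The \emph{token sliding} problem asks whether a given start position can be turned into a given goal position. The tokens can be pictured as interchangeable robots that must keep clear of each other. On planar graphs the problem is $\mathsf{PSPACE}$-complete~\cite{HD}, but fixed-parameter tractable in~$k$~\cite{BBM}.

Our goal is to find out how far an instance can be shrunk in polynomial time. A \emph{polynomial kernel} is a polynomial-time algorithm that replaces any instance by one of size $k^{O(1)}$ with the same answer. If tokens may jump to arbitrary vertices, such kernels have long been known for planar graphs~\cite{IKO}. For sliding, the existence of a polynomial kernel has remained open on planar graphs and, as far as we know, even on graphs of bounded degree. The difficulty is that free space is not enough. A sliding token has to travel to that space, and the tokens that went there first may be in its way.

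We settle this question with the following results:
\begin{enumerate}
\item On graphs in which no two vertices have $p$ common neighbors, token sliding has a kernel of size polynomial in $k$ and $p$. This covers the graphs of bounded degree and the graphs of girth at least five.
\item On graphs with no $K_{3,t}$ minor, it has a kernel of size polynomial in $k$ and $t$. In particular, on planar graphs and graphs of bounded genus it has a polynomial kernel and can be solved in time $2^{O(k\log k)}+n^{O(1)}$.
\item Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, it has no polynomial kernel on graphs of degeneracy six. Jumping does have one on these graphs~\cite{BMP}, so sliding is strictly harder to compress.
\end{enumerate}
Our kernels are deterministic. We make no attempt to optimize their exponents.

\subsection{Related work}

Bousquet et al.~\cite{BMNS} survey the parameterized complexity of independent set reconfiguration. In general graphs both sliding and jumping are $\mathsf{XL}$-complete~\cite{BGS}. Jumping has a polynomial kernel on every class excluding a complete bipartite subgraph~\cite{BMP}, and a linear kernel on planar graphs~\cite{BC}. For sliding, Bartier et al.~\cite{BBDLM} gave a polynomial kernel for bipartite graphs of bounded degree, and fixed-parameter tractability is known for girth five~\cite{BBHMS}. Liu and Meng~\cite{LM} recently gave a fixed-parameter algorithm on biclique-free graphs for a related problem in which only the final position has to be independent.

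The closest earlier work is that of Bartier, Bousquet, and Mouawad~\cite{BBM}, who proved fixed-parameter tractability for bounded-degree and planar graphs. They contract long shortest paths to \emph{black holes}, vertices that can hold any number of tokens, and they discard components of repeated types. These rules do not give a polynomial size bound. We borrow their black holes, and also their idea of absorbing tokens that come near one.

Our strategy comes from the algorithm of Demaine et al.~\cite{DEHJLUU} for sliding a path through a graph. It is a win-win between two structures. \emph{Flaps} that attach to the rest of the graph in the same way are redundant, and most of them can be removed. A \emph{loose} structure gives so much room that all positions within such structures can be reached from one another, and by time reversal it can be approached from both the start and the goal. We adapt both halves so that the thresholds are polynomial. Flaps are compared only by the pairs of vertices that they connect. In place of loose paths we use probability distributions that no neighborhood can dominate, and we show that almost all positions drawn from them are mutually reachable.

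\section{Preliminaries}

\subsection{Slides and time reversal}

\begin{definition}
A \emph{configuration} of a graph $G$ is an independent set, viewed as a set of tokens. A \emph{slide} moves one token to a neighboring vertex so that the result is again a configuration. Two configurations are \emph{equivalent in $G$} if a sequence of slides turns one into the other. An \emph{instance} consists of $G$ and two configurations $I$ and $J$ of size $k\ge1$, and a \emph{solution} is a sequence of slides from $I$ to $J$. Throughout, we write $X=I\cup J$.
\end{definition}

Every slide can be undone, so equivalence is symmetric. We write $N[v]$ for the closed neighborhood of a vertex, and $N(S)$ for the set of vertices outside $S$ that have a neighbor in~$S$. A graph is \emph{$K_{2,p}$-free} if no two of its vertices have $p$ common neighbors.

\subsection{Holes}

Our intermediate instances use the black holes of~\cite{BBM}, with one added feature.

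\begin{definition}
In an \emph{extended graph}, each vertex is either \emph{ordinary} or a \emph{hole}, and no two holes are adjacent. A hole may have one of its neighbors designated as its \emph{guard}. A configuration may put any number of tokens on a hole. Its tokens on ordinary vertices must form an independent set, and it may not occupy both a hole and its guard. The sets $I$ and $J$ consist of ordinary vertices.
\end{definition}

\begin{observation}\label{obs:back}
An instance on an extended graph with $n$ vertices can be solved in time $n^{O(k)}$. It can also be transformed in polynomial time into an instance with the same answer on an ordinary planar graph.
\end{observation}

\begin{proof}
There are at most $n^k$ configurations to search. The problem belongs to $\mathsf{PSPACE}$, and token sliding on planar graphs is $\mathsf{PSPACE}$-complete~\cite{HD}.
\end{proof}

To obtain a polynomial kernel, it therefore suffices to produce an extended instance of polynomial size.

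\subsection{Parking}

The next lemma provides sets of vertices on which tokens can be rearranged at will. Its last step, a reduction to moving pebbles on a connected graph, is standard in unlabeled motion planning~\cite{ABHS}.

\begin{lemma}\label{lem:park}
Let $H$ be a connected ordinary graph, and let $F$ be a set of vertices at pairwise distance at least three. Let $z_1,\dots,z_m$ be independent random vertices with $\Pr[z_i\in N[v]]\le\eps$ for all $i$ and all $v\in V(H)$. Put $T=F\cup\{z_1,\dots,z_m\}$ and $M=|F|+m$. With probability at least $1-M^3\eps$, and always if $m=0$, the set $T$ is an independent set of size $M$, and any two of its subsets of equal size are equivalent in~$H$.
\end{lemma}

\begin{proof}
Fix in advance a shortest path $\pi(x,y)$ between every two vertices, with $\pi(y,x)$ the reverse of $\pi(x,y)$. Call the members of $T$ \emph{terminals}. A bad event occurs if some $z_i$ lies in the closed neighborhood of another terminal, or of the second vertex of $\pi(x,y)$ for two other terminals $x,y$. There are at most $M^3$ bad events. Conditioning on the other terminals shows that each has probability at most~$\eps$. Suppose that none occurs, so that $T$ is independent and has size~$M$.

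Call two terminals $x,y$ \emph{linked} if $\pi(x,y)$ avoids the closed neighborhoods of all other terminals. We claim that every partition of $T$ into two nonempty parts is crossed by a linked pair. Choose $x$ and $y$ in different parts at minimum distance $d$, and subject to this with as many of the two in $F$ as possible. Suppose that a vertex $w$ of $\pi(x,y)$ lies in $N[u]$ for a third terminal~$u$. Then $w$ is internal to the path, and by symmetry we may assume that $u$ is in the same part as~$x$. If $w$ is not the second vertex, then $u$ is at distance less than $d$ from $y$, a contradiction. If it is, then $u\in F$, because no bad event occurs. As $u$ is within distance two of $x$, we have $x\notin F$. But $u$ is within distance $d$ of $y$, so the pair $u,y$ contradicts our choice.

The linked pairs thus form a connected graph on $T$. A token can travel across a linked pair whenever its destination is empty, whichever other terminals are occupied. Identical tokens on a connected graph can be rearranged arbitrarily by such moves: fill or empty a leaf of a spanning tree as required, remove that leaf, and continue.
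\end{proof}

\section{Graphs with few common neighbors}

In this section, the ordinary vertices of $G$ induce a $K_{2,p}$-free graph. We maintain a small set of vertices and reduce the components outside it in two ways. Redundant components are discarded, and components with enough room are contracted to holes. A win-win argument then shows that only polynomially many vertices escape both reductions. We fix
\[
\eps=\frac{1}{100k^3},\qquad \Delta=\frac{2p}{\eps}.
\]

\subsection{Flaps}

\begin{definition}
A \emph{core} is a set $Z$ of ordinary vertices that contains $X$, every ordinary vertex with two neighbors in $X$, and every neighbor of a hole. A \emph{flap} is a component of the graph induced by the ordinary vertices outside~$Z$.
\end{definition}

Thus $N(C)\subseteq Z$ for every flap $C$, and each vertex of $C$ has at most one neighbor in~$X$.

\begin{lemma}\label{lem:flaps}
Given a core $Z$, we can in polynomial time delete vertices from flaps and add $O(|Z|^2)$ holes, keeping the answer and the core, so that only $O((k+p)|Z|^2)$ flaps remain.
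\end{lemma}

\begin{proof}
Keep every flap that contains a vertex with two neighbors in~$Z$. There are fewer than $p|Z|^2$ of these. In the other flaps, let the \emph{color} of a vertex be its unique neighbor in $Z$, or \emph{blank} if it has none. A flap \emph{offers} each set of one or two colors that appear in it. While some set is offered by at least one but fewer than $k$ of the flaps not yet kept, keep those flaps. This keeps at most $k(|Z|+1)^2$ more flaps. Call the rest \emph{spare}. Any set offered by a spare flap is offered by at least $k$ spare flaps.

For each pair of colors offered by a spare flap, add a hole adjacent to the non-blank members of the pair. Let $A$ be the set of neighbors of these new holes. If $a\in Z\setminus A$ has a neighbor in a spare flap, then $a$ is the only color of that flap, and we retain one such neighbor as a pendant vertex at~$a$. Delete all other vertices of spare flaps, and call the result~$G'$.

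Take a solution in $G$, and follow one token. Each of its stays in a spare flap begins with a slide from some $a\in Z$ and ends with a slide to some $b\in Z$. If $a\ne b$ or $a\in A$, then a new hole is adjacent to both, and the token can wait there instead. Otherwise $a=b\notin A$, and the token is adjacent to $a$ throughout its stay. Then $a$ remains empty, so no other such stay at $a$ overlaps this one, and the token can wait on the pendant vertex. This gives a solution in~$G'$.

Conversely, take a solution in $G'$. For each $a\in A$ fix a new hole $h(a)$ adjacent to it. Call a token \emph{inner} if it is on a new hole or on some $a\in A$, and \emph{assign} it to that hole or to $h(a)$ respectively. We represent a configuration of $G'$ in $G$ by copying the other tokens and putting each inner token in a spare flap of its own that offers the pair of its assigned hole. These flaps have all their neighbors in $A$, which is empty in the representation. So each inner token can move within its flap to a vertex of either color of its pair.

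We can therefore \emph{clear} any $a\in A$, by moving all inner tokens to colors other than~$a$. If no copied token conflicts with $a$, two operations are then possible. We can \emph{release} a token whose pair includes $a$, by moving it onto~$a$. We can also \emph{store} a token from $a$ under any offered pair that includes $a$, by sliding it into an unused spare flap offering that pair. The slides of $G'$ are simulated as follows.
\begin{itemize}
\item A slide that involves neither $A$ nor a new hole is copied.
\item For a slide between $a\in A$ and a vertex that is neither in $A$ nor a new hole, we clear $a$, and then slide and store, or release and slide.
\item For a slide between $a\in A$ and a new hole, we release the token at $a$ and store it under its new assignment.
\item Consider a slide from $a$ to $b$, both in $A$. If a new hole is adjacent to both, we release the token at $a$, store it under $\{a,b\}$, release it at $b$, and store it again. Otherwise every pair has a color outside $\{a,b\}$. We then clear $a$ and $b$ simultaneously, release the token at $a$, slide it to $b$, and store it.
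\end{itemize}
No copied token conflicts with the vertices of $A$ that we use, since they are occupied just before or just after the slide in~$G'$.

At the start, the tokens of $I\cap A$ slide into distinct spare flaps, each to a vertex of its own color. These slides do not interfere, because such a vertex has only one neighbor in~$Z$. At the end, we move the inner tokens to the colors of their vertices in $J$ and slide them out.
\end{proof}

\subsection{Loose flaps}

We turn to flaps with enough room for all of the tokens.

\begin{definition}
A \emph{lot} in a flap $C$ is a probability distribution on $C$, possibly with a designated vertex of $N(C)$ called its \emph{hub}. The hub must be adjacent to every vertex of positive probability. For every vertex $v$ other than the hub, $N[v]$ must have probability at most~$\eps$.

The flap is \emph{loose} if it has a lot without a hub, or two lots with different hubs. It is \emph{guarded by $c$} if it has a lot with hub $c$ and $C\cup N(C)\subseteq N[c]$.
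\end{definition}

For the next two lemmas, fix such a flap $C$ and the one or two lots from the definition. Put $A=N(C)$ if $C$ is loose, and $A=N(C)\setminus\{c\}$ if it is guarded by~$c$. For every $f\in A$, one of the lots does not have $f$ as its hub.

\begin{lemma}\label{lem:loose}
For $0\le j\le k$ there is an equivalence class $\LL_j$ of $j$-token configurations of $G[C]$, such that:
\begin{enumerate}
\item[(a)] For all $f\in A$ and $j<k$ there is $P\in\LL_j$ for which $P\cup\{f\}$ is a configuration that is equivalent in $G[C\cup\{f\}]$ to a member of $\LL_{j+1}$.
\item[(b)] If $F$ is $I\cap A$ or $J\cap A$, then $F$ is equivalent in $G[C\cup F]$ to a member of $\LL_{|F|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{sample} of size $j$ consists of $j$ independent random vertices, each drawn from a specified lot. We apply Lemma~\ref{lem:park} only with $M\le2k$, so that it fails with probability less than $0.1$. As the hubs lie outside $C$, the lemma shows that any two independent samples of size $j$ are equivalent configurations of $G[C]$ with probability at least $0.9$. Applied to two samples from the first lot, this shows that a single class $\LL_j$ contains such a sample with probability at least $0.9$. Every sample of size $j$ therefore lies in $\LL_j$ with probability at least $0.8$.

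For (a), draw $z_1,\dots,z_{j+1}$ from a lot whose hub is not $f$, and apply Lemma~\ref{lem:park} to $G[C\cup\{f\}]$ with fixed set $\{f\}$. With probability at least $1-0.1-0.2-0.2>0$, its conclusion holds, $P=\{z_1,\dots,z_j\}$ is in $\LL_j$, and $P\cup\{z_{j+1}\}$ is in $\LL_{j+1}$.

For (b), let $F'$ consist of the vertices of $F$ that are not hubs. Draw a sample of size $|F|$, taking one vertex from the lot of each hub in $F$ and the rest from the first lot. No vertex of $C$ has two neighbors in $F$, so Lemma~\ref{lem:park} applies to $G[C\cup F']$ with fixed set~$F'$. With positive probability its conclusion holds and the sample is in $\LL_{|F|}$. The token on each hub then slides to the vertex drawn for it, which has no other neighbor in~$F$. After this, the conclusion of Lemma~\ref{lem:park} takes all $|F|$ tokens to the sample.
\end{proof}

\begin{lemma}\label{lem:contract}
Contracting a loose flap to a hole does not change the answer. Neither does contracting a flap guarded by $c$ to a hole with guard~$c$.
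\end{lemma}

\begin{proof}
Let $G'$ be the contracted graph and $h$ the new hole. A solution in $G$ gives one in $G'$ by putting all tokens of $C$ on~$h$.

For the converse, let $D$ be a configuration of $G'$ with $j$ tokens on $A\cup\{h\}$. A \emph{representative} of $D$ is obtained by replacing these tokens with a member of $\LL_j$. No other token is adjacent to $C$, except possibly one on the guard, in which case $j=0$. So representatives are configurations of $G$, and all representatives of $D$ are equivalent. By Lemma~\ref{lem:loose}(b), $I$ and $J$ are equivalent in $G$ to their representatives.

It remains to show that two configurations related by a slide in $G'$ have equivalent representatives. A slide within $A\cup\{h\}$ leaves the representatives unchanged, and a slide that avoids $A\cup\{h\}$ can be copied. By time reversal, we need only consider in addition the slides that enter $A\cup\{h\}$.

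If the token moves to $f\in A$, choose the representative that uses the set $P$ of Lemma~\ref{lem:loose}(a), make the slide, and apply that lemma. The tokens outside $C\cup\{f\}$ do not interfere, since they are compatible with a token on $f$ and are not adjacent to~$C$. If the token moves to $h$, then it comes from the guard and $j=0$. We slide it into $C$, and every one-token configuration of $G[C]$ belongs to $\LL_1$.
\end{proof}

\subsection{Win-win}

Call a vertex \emph{heavy} for a flap $C$ if it has at least $\Delta$ neighbors in~$C$. If $c$ is heavy and $v\ne c$, then $N[v]$ contains at most $p$ neighbors of $c$ in $C$, which is at most an $\eps/2$ fraction of them.

\begin{lemma}\label{lem:heavy}
A flap that contains $2/\eps$ heavy vertices is loose.
\end{lemma}

\begin{proof}
Choose one of $2/\eps$ such vertices $c$ uniformly, and then a uniform neighbor of $c$ in the flap. For any $v$, we have $c=v$ with probability at most $\eps/2$. Otherwise the chosen neighbor is in $N[v]$ with probability at most $\eps/2$. This is a lot without a hub.
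\end{proof}

\begin{lemma}\label{lem:win}
Let $C$ be a flap that contains no heavy vertex. In polynomial time we can either determine that $C$ is loose, or find a set $Y\subseteq C$ of size $O(\Delta^3(\Delta/\eps+|N(C)|))$ such that, once $Y$ is added to the core, every component of $C\setminus Y$ is guarded.
\end{lemma}

\begin{proof}
For a heavy vertex $c\in N(C)$, the uniform distribution on its neighbors in $C$ is a lot with hub~$c$. So if there are two heavy vertices, $C$ is loose.

Otherwise let $c$ be the heavy vertex, if there is one. Let $Q$ consist of the vertices of $C$ not adjacent to $c$, with $Q=C$ if $c$ does not exist. Every closed neighborhood contains at most $\Delta$ vertices of~$Q$. If $|Q|\ge\Delta/\eps$, then the uniform distribution on $Q$ is a lot without a hub, and $C$ is loose.

In the remaining case, let $Y_0$ consist of $Q$ and all vertices of $C$ that have a neighbor in $Q$ or in $N(C)\setminus\{c\}$. Then $|Y_0|\le\Delta(\Delta/\eps+|N(C)|)$. As $C$ is connected and has maximum degree less than $\Delta$, the set $C\setminus Y_0$ has at most $\Delta|Y_0|+1$ components. Each of them lies in $N(c)$, and its neighbors other than $c$ lie in $Y_0\setminus Q\subseteq N(c)$. A component with at least $\Delta$ vertices is therefore guarded by~$c$. Form $Y$ by adding all smaller components to~$Y_0$.
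\end{proof}

\subsection{Kernelization}

These lemmas combine to give our first kernel.

\begin{theorem}\label{thm:codegree}
An instance with $k$ tokens on a $K_{2,p}$-free graph can be reduced in polynomial time to an extended instance with $k$ tokens, $(kp)^{O(1)}$ vertices, and the same answer. Hence token sliding on these graphs has a kernel of size polynomial in $k$ and~$p$.
\end{theorem}

\begin{proof}
Begin with the core consisting of $X$ and the vertices that have two neighbors in~$X$. It has $O(k^2p)$ vertices. We perform two rounds.

In the first round, apply Lemma~\ref{lem:flaps}. Contract each remaining flap that contains at least $2/\eps$ heavy vertices, by Lemmas~\ref{lem:heavy} and~\ref{lem:contract}. Add the heavy vertices inside the other flaps to the core. Now no flap contains a heavy vertex.

In the second round, apply Lemma~\ref{lem:flaps} again, and then Lemma~\ref{lem:win} to each remaining flap. If the flap is loose, contract it. Otherwise add $Y$ to the core and contract the resulting guarded flaps, of which there are at most $\Delta|Y|+1$.

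The ordinary vertices always induce a subgraph of the input graph, so they remain $K_{2,p}$-free. Each round adds to the core, and to the set of holes, a number of vertices that is polynomial in $k$, $p$, and the size of the core at the start of the round. After the second round there are no flaps left. Observation~\ref{obs:back} turns the result into a kernel.
\end{proof}

\section{In planar graphs}

Two vertices of a planar graph can have arbitrarily many common neighbors. In this section we reduce that number to a polynomial, so that Theorem~\ref{thm:codegree} applies. We use only the absence of a $K_{3,t}$ minor, and all graphs are ordinary.

\subsection{Depots}

Fix two vertices $u$ and $v$. The \emph{type} of any other vertex is its set of neighbors in $\{u,v\}$, and a vertex is \emph{full} if it is adjacent to both.

\begin{definition}
A \emph{depot} is a set $R$, disjoint from $X\cup\{u,v\}$ and containing a full vertex, that is of one of two kinds.
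\begin{enumerate}
\item $R$ is a union of at least $k$ components of $G-\{u,v\}$, each containing every type that occurs in~$R$. Such a depot has no \emph{gates}.
\item $R$ is connected, and $N(R)$ consists of $u$, $v$, and two full vertices outside $X$, its \emph{gates}. Moreover, $R$ contains $k$ \emph{places} of each type that occurs in it. In the subgraph induced by $R$ and the gates, each place is at distance at least three from the other places and from the gates.
\end{enumerate}
\end{definition}

The internal structure of a depot turns out not to matter. The reason is that a token can change its type only when at most one of $u$ and $v$ is occupied, and a token there can step aside.

\begin{lemma}\label{lem:depot}
Let $G_1$ and $G_2$ have depots $R_1$ and $R_2$ with the same gates and the same set of types, and suppose that $G_1-R_1=G_2-R_2$. Then $(G_1,I,J)$ and $(G_2,I,J)$ have the same answer.
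\end{lemma}

\begin{proof}
By symmetry it suffices to simulate in $G_2$ a solution in $G_1$. Let $R^+$ consist of $R_1$ and the gates. We represent the tokens on $R^+$ by tokens \emph{parked} in $R_2$ on vertices of the same types. For a depot of the first kind each is parked in a component of its own, and for the second kind they are parked on places. All other tokens are copied.

If fewer than $k$ tokens are parked, there is room to park another on a vertex of any type of the depot. If $u$ and $v$ are empty, the parked tokens can be moved within $R_2$ to parked positions with any other list of these types. This is immediate for the first kind, and follows from Lemma~\ref{lem:park} with $m=0$ for the second. We now consider each kind of slide in $G_1$.
\begin{itemize}
\item A slide that avoids $R^+$ is copied. This is legal because the parked tokens have the same neighbors in $\{u,v\}$ as the tokens that they represent.
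\item A slide between $R^+$ and one of $u,v$ is replaced by a slide to or from a parking position of the same type.
\item A slide within $R^+$ that keeps the type of the token is ignored. If it changes the type, then at most one of $u,v$ is occupied. We park the token on that vertex, if any, on a full vertex. We then rearrange the parked tokens to have the new types, with this extra token still on a full vertex, and slide the extra token back.
\item Any other slide is between a gate and a vertex outside $R^+\cup\{u,v\}$. Then $u$ and $v$ are empty, and no copied token other than the moving one is adjacent to the gate. Lemma~\ref{lem:park}, applied to $R_2$ together with this gate, moves a token from the gate into the parked set or from the parked set to the gate, leaving the required types parked.
\end{itemize}
Since $I$ and $J$ avoid $R^+$, the simulation starts at $I$ and ends at~$J$.
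\end{proof}

\subsection{Finding a depot}

Without a $K_{3,t}$ minor, the common neighbors of two vertices must either fall into many components or line up in a long row.

\begin{lemma}\label{lem:find}
There is a polynomial $p(k,t)$ with the following property. If $G$ has no $K_{3,t}$ minor and two vertices $u,v$ have $p(k,t)$ common neighbors, then in polynomial time we can find an instance with the same answer and the same $k$ on a minor of $G$ with fewer vertices.
\end{lemma}

\begin{proof}
Let $W$ be the set of full vertices, and call the components of $G-\{u,v\}-W$ \emph{pockets}. Form a graph $\Gamma$ on $W$ by joining two vertices if they are adjacent in $G$ or have neighbors in the same pocket. The components of $\Gamma$ correspond to the components of $G-\{u,v\}$ that contain a full vertex.

Suppose that there are more than $10k$ of these. More than $8k$ avoid $X$, and there are only eight possibilities for the set of types in such a component. So $k+1$ of them have the same set of types. They form a depot, and still do after one of them is deleted. By Lemma~\ref{lem:depot} we can delete it.

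Otherwise some component $\Gamma_0$ of $\Gamma$ has at least $p(k,t)/(10k)$ vertices. No connected set of $\Gamma$ has $t$ neighbors in~$\Gamma$. For such a set, together with the pockets adjacent to it, would form the third branch set of a $K_{3,t}$ minor whose first two are $u$ and~$v$. Hence $\Gamma_0$ has maximum degree less than $t$, and each of its spanning trees has fewer than $t$ leaves.

A standard leaf count (compare~\cite{KW}) now shows that $\Gamma_0$ has fewer than $t^3$ vertices of degree at least three. Otherwise $t$ of them would be at pairwise distance at least three. Their stars would be disjoint, and would extend to a spanning tree with more than $t$ leaves.

Call a vertex of $\Gamma_0$ \emph{special} if its degree is not two, if it is in $X$, or if it is adjacent to a pocket that meets~$X$. The neighbors of a pocket in $W$ form a clique of $\Gamma$, so there are at most $s=t^3+t+2kt$ special vertices. Removing them leaves at most $st+1$ paths or cycles. Put $N=32k$ and $r=(2N)^4$, and take
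\[
p(k,t)=10k\bigl(s+(st+1)(r+2)\bigr)+1.
\]
Then $\Gamma_0$ has an induced path $w_0,\dots,w_r$ of non-special vertices.

Let $R$ consist of $w_1,\dots,w_{r-1}$ and the pockets adjacent to them. This set is connected, $N(R)=\{u,v,w_0,w_r\}$, and $R\cup\{w_0,w_r\}$ avoids~$X$. The neighbors in $W$ of each of these pockets are one vertex or two consecutive vertices of the path. Give $w_i$ \emph{position} $i$, and give the vertices of a pocket the largest position of a neighbor of that pocket. Adjacent vertices of $R\cup\{w_0,w_r\}$ then have positions that differ by at most one.

If some type occurs in $R$ but at fewer than $N$ positions, pass to a subpath that avoids these positions and redefine $R$ accordingly. This eliminates the type and divides the length by at most $2N$. It can happen only for the three types that are not full. We end with a path of length at least $2N$ for which every type in $R$ occurs at $N$ or more positions.

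Now contract $w_1$, $w_2$, and the pockets adjacent to both into a single vertex. The image of $R$ has the same form as $R$, with positions 1 and 2 merged. It has the same types, each at $N-2$ or more positions. In either graph we can greedily choose $k$ places of each type, at positions that differ by at least three from each other and from the two ends, because each choice has to avoid at most $5(4k+1)<N-2$ positions. So $R$ and its image are both depots, and Lemma~\ref{lem:depot} shows that the contraction keeps the answer.
\end{proof}

\subsection{Overall algorithm}

Our main result follows.

\begin{theorem}\label{thm:planar}
On graphs with no $K_{3,t}$ minor, token sliding has a kernel of size polynomial in $k$ and $t$, and can be solved in time $(kt)^{O(k)}+n^{O(1)}$. In particular, it has a polynomial kernel on planar graphs and on graphs of bounded genus.
\end{theorem}

\begin{proof}
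Apply Lemma~\ref{lem:find} as long as possible. Each application removes a vertex and preserves the absence of a $K_{3,t}$ minor. The resulting graph is $K_{2,p}$-free for $p=p(k,t)$, so Theorem~\ref{thm:codegree} and Observation~\ref{obs:back} apply. Planar graphs have no $K_{3,3}$ minor, and by Euler's formula graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor.
\end{proof}

We do not know whether there is a polynomial kernel for every proper minor-closed class, or for all graphs of bounded treewidth.

\section{Hardness}

For jumping, excluding any complete bipartite subgraph is enough for a polynomial kernel. We show that for sliding, even bounded degeneracy is not enough.

\subsection{Satisfiability}

We use the following lower bound~\cite{FS,DvM}. Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, there is no polynomial-time reduction from the satisfiability of CNF formulas with $n$ variables to instances of size $n^{O(1)}$ of any fixed problem. Our reduction turns a formula $\varphi$ with variables $x_1,\dots,x_n$ and any number $m$ of clauses into an instance with $2n+5$ tokens.

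\subsection{Gadgets}

One token will run along a track that tests the clauses. Two locks, indexed by a sign $\sigma\in\{-,+\}$, will hold the truth assignment fixed while it does so.
\begin{itemize}
\item The \emph{track} has vertices $s^-,d_0,\dots,d_m,s^+$ and edges $s^-d_0$ and $d_ms^+$. For each literal $\ell$ of clause $j$, it also has a vertex $y_{j,\ell}$ adjacent to $d_{j-1}$ and $d_j$.
\item For each variable there is a four-cycle $a_i\bar a_ib_i\bar b_i$. Tokens on $a_i$ and $b_i$ mean that $x_i$ is true, and tokens on $\bar a_i$ and $\bar b_i$ mean that it is false. Each $y_{j,\ell}$ is adjacent to the two vertices that make $\ell$ false.
\item For each variable and sign there are two \emph{rests}: one adjacent to $a_i$ and $\bar a_i$, and one adjacent to $b_i$ and $\bar b_i$.
\item \emph{Lock $\sigma$} is a path $o^\sigma L^\sigma q^\sigma e^\sigma r^\sigma$. Both $q^\sigma$ and $r^\sigma$ are adjacent to all rests of sign~$\sigma$. The vertex $L^\sigma$ is adjacent to every other vertex of the graph except those of the four-cycles and the four vertices $r^\sigma,q^{-\sigma},r^{-\sigma},s^\sigma$.
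\end{itemize}
The start $I$ consists of $s^-,o^-,e^-,q^+,r^+$ and the rests of sign~$-$. The goal $J$ is obtained by exchanging the two signs, which is a symmetry of the construction apart from the direction of the track.

\begin{observation}\label{obs:degenerate}
The graph has degeneracy at most six.
\end{observation}

\begin{proof}
The vertices $y_{j,\ell}$ and the rests have degree six. After they are removed, every vertex other than $L^-$ and $L^+$ has degree at most four.
\end{proof}

\subsection{Reconfiguration}

Call lock $\sigma$ \emph{closed} when $q^\sigma$ and $r^\sigma$ are both occupied, and \emph{open} otherwise.

\begin{lemma}\label{lem:lock}
A slide that opens lock $\sigma$ moves a token from $q^\sigma$ to $L^\sigma$. In any configuration of $2n+5$ tokens that occupies $L^\sigma$, the other lock is closed, $s^\sigma$ is occupied, and the four-cycles encode a truth assignment.
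\end{lemma}

\begin{proof}
The vertices $q^\sigma$ and $r^\sigma$ have the same neighbors, except that only $q^\sigma$ is adjacent to $L^\sigma$. This proves the first claim. For the second, the remaining $2n+4$ tokens lie on non-neighbors of $L^\sigma$. Each four-cycle holds at most two of them, and there are only four other non-neighbors. So all four are occupied, and each cycle holds two opposite tokens.
\end{proof}

\begin{lemma}\label{lem:sat}
The instance has a solution if and only if $\varphi$ is satisfiable.
\end{lemma}

\begin{proof}
Given a satisfying assignment, slide the tokens from the rests to the vertices that encode it. Close lock $-$ by sliding from $e^-$ to $r^-$ and then from $o^-$ through $L^-$ to $q^-$. Move the token on $s^-$ along the track to $s^+$, through a true literal of each clause. To reach $J$, reverse the first two stages with the signs exchanged.

Conversely, take a solution. Lock $+$ is closed in $I$ and open in $J$, so let $D^+$ be the first configuration in which it is open. By Lemma~\ref{lem:lock}, in $D^+$ lock $-$ is closed and $s^+$ is occupied. Since lock $-$ is open in $I$, there is a last configuration $D^-$ before $D^+$ in which it is open. By time reversal and Lemma~\ref{lem:lock}, $D^-$ occupies $L^-$ and $s^-$ and encodes an assignment.

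Both locks are closed in all configurations strictly between $D^-$ and $D^+$. Two opposite tokens on a four-cycle cannot move during this time, because each of their neighbors is either adjacent to both of them or is a rest blocked by a lock. So the assignment stays fixed, and the one remaining token travels from $s^-$ to $s^+$. It cannot enter a four-cycle, $L^-$, or $L^+$, so it stays on the track. It therefore passes through some $y_{j,\ell}$ for every clause $j$, and each such literal $\ell$ is true.
\end{proof}

\subsection{Hardness}

The construction yields our lower bound.

\begin{theorem}
Unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$, token sliding parameterized by $k$ has no polynomial kernel on graphs of degeneracy six.
\end{theorem}

\begin{proof}
The reduction takes polynomial time and uses $k=2n+5$ tokens. By Observation~\ref{obs:degenerate} and Lemma~\ref{lem:sat}, following it with a polynomial kernel would reduce the satisfiability of $\varphi$ to an instance of size $n^{O(1)}$.
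\end{proof}

\end{document}
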